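\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumitem,dsfont}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{comments}{Comments}

\newcommand{\X}{\mathcal X}
\newcommand{\J}{\mathcal J}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\Pb}{\mathbb P}
\newcommand{\1}{\mathds 1}
\newcommand{\hp}{\widehat\pi}
\newcommand{\hQ}{\widehat Q}
\newcommand{\hZ}{\widehat Z}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Entropic curvature by rescaling]{Entropic curvature on graphs\\ by rescaling Schr\"odinger bridges}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
P.-M. Samson obtained entropic curvature bounds on graphs from one key theorem, a lower bound on the second derivative of the entropy along Schr\"odinger bridges as the temperature $\gamma$ tends to zero. We give a short proof of this theorem. After conjugation by $\gamma^{d(x,\cdot)}$, the slowed-down generator is a polynomial in $\gamma$, and one may compute directly at $\gamma=0$. The proof uses fewer hypotheses and shows that the lower bound is an equality. We also recover Samson's bounds for the lattice, the circle, the complete graph, the hypercube and the Bernoulli--Laplace model from a single inequality. For the last two models, the quadratic cost is improved to $d(d-1)$ with the same constant.
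\end{abstract}

\maketitle

Section 1 fixes the setting and compares our argument with earlier ones. Section 2 states the curvature bounds for the five examples of \cite{Sam}. Section 3 contains the general result, Theorem \ref{key}, which includes the key theorem \cite[Theorem 3.5]{Sam}, followed by its proof and its application to the examples. No result of \cite{Sam} is used. The convergence that defines the bridge at zero temperature is due to C. L\'eonard, and a proof is included in the Appendix.

\tableofcontents

\section{Introduction: Schr\"odinger bridges and their limit}

Let $\X$ be the vertex set of a connected, locally finite graph with graph distance $d$. We write $x\sim y$ for neighbours, and $[x,y]:=\{z\,|\,d(x,z)+d(z,y)=d(x,y)\}$. Let $L$ be a Markov generator on $\X$, reversible with respect to a measure $m>0$, such that $L(x,y)>0$ if and only if $x\sim y$. Our only further assumption is
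\begin{equation}\label{bounded}
S:=\sup_{x\in\X}|L(x,x)|<\infty .
\end{equation}
For a temperature $\gamma\in(0,1]$, set $P^\gamma_t:=e^{t\gamma L}$.

Fix two finitely supported probability measures $\nu_0,\nu_1$. A finite matrix with positive entries can be scaled to have prescribed marginals \cite{Sin}. Hence there are functions $f^\gamma,g^\gamma\ge0$, with the same supports as $\nu_0,\nu_1$ respectively, such that
\begin{equation}\label{pigamma}
\hp^\gamma(x,y):=m(x)f^\gamma(x)P_1^\gamma(x,y)g^\gamma(y)
\end{equation}
is a coupling of $\nu_0$ and $\nu_1$. The \emph{Schr\"odinger bridge} at temperature $\gamma$ is
\[
\hQ^\gamma_t(z):=m(z)\,P_t^\gamma f^\gamma(z)\,P_{1-t}^\gamma g^\gamma(z),\qquad t\in[0,1].
\]
With $H(\nu|m):=\sum_z\nu(z)\log(\nu(z)/m(z))$, one has $H(\hQ_t^\gamma|m)=\varphi_\gamma(t)+\psi_\gamma(t)$, where
\[
\varphi_\gamma(t):=\int\log P_t^\gamma f^\gamma\,d\hQ_t^\gamma,\qquad
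\psi_\gamma(t):=\int\log P_{1-t}^\gamma g^\gamma\,d\hQ_t^\gamma .
\]
By reversibility, the setting is invariant under the exchange of $(\nu_0,f^\gamma,t)$ and $(\nu_1,g^\gamma,1-t)$. We call this symmetry \emph{time reversal}.

As $\gamma\to0$, $\hp^\gamma$ converges to a coupling $\hp=\hp^0$ that is optimal for the Wasserstein distance $W_1(\nu_0,\nu_1)$ (see \cite{Leo16}, or Lemma \ref{limit} below). Put
\[
G_t(x,y):=\frac{t^{d(x,y)}}{d(x,y)!}\,L^{d(x,y)}(x,y),\qquad
Q_t^{x,y}(z):=\1_{z\in[x,y]}\,\frac{G_t(x,z)\,G_{1-t}(z,y)}{G_1(x,y)} .
\]
For a given $t$, let $(X_0,X_t,X_1)$ be a random triple taking the value $(x,z,y)$ with probability $\hp(x,y)Q_t^{x,y}(z)$. The \emph{Schr\"odinger bridge at zero temperature} $\hQ_t=\hQ_t^0$ is the law of $X_t$. We write $\E_x$ for the expectation given $X_0=x$.

For a function $F$ on $[0,1]$ and $t\in(0,1)$, let
\[
\Delta_tF:=\frac{2}{t(1-t)}\Big[(1-t)F(0)+tF(1)-F(t)\Big].
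\]
If $F$ and $\xi$ are continuous on $[0,1]$ and $F''\ge\xi''$ on $(0,1)$, then $F-\xi$ is convex, so $\Delta_tF\ge\Delta_t\xi$. In particular $F''\ge K$ implies $\Delta_tF\ge K$ for a constant $K$.

\begin{definition}[\cite{Sam}]
Let $\mathcal H(t):=H(\hQ_t|m)$. The entropy is \emph{$C$-displacement convex} if $\Delta_t\mathcal H\ge C_t(\hp)$ for all $t\in(0,1)$ and all finitely supported $\nu_0,\nu_1$.
\end{definition}

Samson's route to this property starts from L\'eonard's formulas for $\varphi_\gamma''$ and $\psi_\gamma''$ at positive temperature \cite{Leo17} (see \cite{Con} for the continuous setting). These formulas contain ratios that blow up as $\gamma\to0$. The proof in \cite{Sam} controls them with two-sided heat kernel estimates and applies Fatou's lemma. A second limiting argument carries the convexity inequality to zero temperature. The examples are then treated one at a time, the positively curved ones with the help of cyclical monotonicity. Rapaport and Samson \cite{RS} later gave local curvature criteria in this framework, valid on all locally finite graphs.

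The other closely related work is by E. Hillion, who works at zero temperature from the outset, with the counting measure. When $\nu_0$ is a Dirac mass, he writes the interpolation as a product of solutions of two linear equations \cite{Hil14a}. For general marginals he orients the graph by cyclical monotonicity and constructs his $W_{1,+}$-geodesics \cite{Hil14b}, along which he differentiates the entropy twice \cite{Hil14c}. The limits of $\varphi''_\gamma$ and $\psi''_\gamma$ are not the subject of these papers.

Our proof conditions on $X_0=x$ and conjugates $\gamma L$ by $\gamma^{d(x,\cdot)}$. Exponential weights of this kind are a classical tool for heat kernels \cite{Dav}. Here they remove the singularity at $\gamma=0$, and what remains at $\gamma=0$ is Hillion's product form for a Dirac mass. The limit then follows from dominated convergence, and its value from the Leibniz rule applied to a finite sum. We need neither bounds on ratios of heat kernels, nor the second limiting argument, nor cyclical monotonicity.

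\section{Main results: curvature bounds for five graphs}

\subsection{The lattice and the circle}
Let $\X=\Z^n$ or $\X=\Z/q\Z$ with the usual edges, let $m$ be constant, and let $L(z,z')=1$ for $z\sim z'$. The next statement is \cite[Theorems 2.3 and 2.6]{Sam}; see also \cite{Hil14c}.

\begin{theorem}\label{flat}
On $\Z^n$ and on $\Z/q\Z$, the function $t\mapsto H(\hQ_t|m)$ is convex on $[0,1]$.
\end{theorem}

\subsection{The hypercube, the Bernoulli--Laplace model and the complete graph}
We view these three graphs as subsets of $\{0,1\}^n$. Let $[n]:=\{1,\dots,n\}$, $J_0(z):=\{i\,|\,z_i=0\}$ and $J_1(z):=\{i\,|\,z_i=1\}$. Each model comes with a family $\J$ of maps $z\mapsto J(z)\subset[n]$ and a number $r$.
\begin{itemize}
\item \emph{Hypercube.} Here $\X=\{0,1\}^n$ and $m=\mu_1\otimes\dots\otimes\mu_n$ is a product probability measure. The rate is $L(z,z')=\mu_i(z'_i)$ if $z$ and $z'$ differ only at coordinate $i$. The family $\J$ consists of the constant map $[n]$, and $r=n$.
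\item \emph{Bernoulli--Laplace model.} Here $\X=\{z\,|\,\sum_iz_i=\kappa\}$ with $1\le\kappa<n$, and $m$ is the uniform probability measure. The rate is $L(z,z')=1$ if $z$ and $z'$ differ at exactly two coordinates. We take $\J=\{J_0,J_1\}$ and $r=\min(\kappa,n-\kappa)$.
\item \emph{Complete graph.} Here $\X=\{z\,|\,\sum_iz_i=1\}$, $m$ is any positive probability measure, and $L(z,z')=m(z')$ for $z'\neq z$. We take $\J=\{J_1\}$ and $r=1$.
\end{itemize}
In each case, for $J\in\J$, a step from $z$ changes exactly one coordinate in $J(z)$, and $r$ is the smallest of the cardinalities $|J(z)|$.

For $s\in[0,1]$ and $t\in(0,1)$ let
\[
h(s):=2\big[(1-s)\log(1-s)+s\big],\qquad h_t(s):=\frac{t\,h(s)-h(ts)}{t(1-t)},
\]
and let $h_t(s):=+\infty$ for $s>1$. Put $\Pi^i_\to(x):=\Pb((X_1)_i\ne x_i\,|\,X_0=x)$ and $\Pi^i_\leftarrow(y):=\Pb((X_0)_i\ne y_i\,|\,X_1=y)$. The weak transport cost of \cite{Sam} is
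\[
\widetilde T_t(\hp):=\int\max_{J\in\J}\sum_{i\in J(x)}h_t\big(\Pi^i_\to(x)\big)\,d\nu_0(x)
+\int\max_{J\in\J}\sum_{i\in J(y)}h_{1-t}\big(\Pi^i_\leftarrow(y)\big)\,d\nu_1(y).
\]

\begin{theorem}\label{curved}
Let $W:=W_1(\nu_0,\nu_1)$. In each of the three models, the entropy is $C$-displacement convex with
\[
C_t(\hp)=\max\Big\{\frac4r\,W^2,\ \ \frac4r\iint d(x,y)\big(d(x,y)-1\big)\,d\hp(x,y),\ \ \widetilde T_t(\hp)\Big\}.
\]
On the complete graph one has moreover $\widetilde T_t(\hp)\ge(1+W)\,k_t\big(\frac W{1+W}\big)$, where for $\sigma\in[0,1/2]$
\begin{equation}\label{kt}
k_t(\sigma):=\inf_{\lambda,\lambda'>0,\ \lambda+\lambda'\le1}\Big\{\lambda\, h_t\Big(\frac\sigma\lambda\Big)+\lambda'\,h_{1-t}\Big(\frac\sigma{\lambda'}\Big)\Big\}\ \ge\ \frac{4\sigma^2}{1-\sigma}.
\end{equation}
\end{theorem}

\begin{comments}
\begin{enumerate}[label=(\alph*)]
\item This contains \cite[Theorems 2.4, 2.5 and 2.7]{Sam}. In the last two of these, the second cost is $\frac4r\iint c_2(d(x,y))\,d\hp(x,y)$, where $c_2(0)=0$ and
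\[
c_2(d)=\max\Big\{\frac{d(d-1)}2,\ d^2-2d(1+\log d)\Big\}\le d(d-1),\qquad d\ge1 .
\]
The inequality is strict for every $d\ge2$.
\item Using $\mathcal H(t)\ge0$ and optimizing in $t$, the second cost gives
\[
\frac2r\Big(W_2^2(\nu_0,\nu_1)-W_1(\nu_0,\nu_1)\Big)\le\Big(\sqrt{H(\nu_0|m)}+\sqrt{H(\nu_1|m)}\Big)^2 ,
\]
where $W_2$ is the Wasserstein distance of order two.
\end{enumerate}
\end{comments}

\section{Proofs of the main results}

\subsection{The general statement and its proof}

For $t\in(0,1)$, the support of $\hQ_t$ is the finite set $\hZ:=\bigcup_{(x,y)\in\supp\hp}[x,y]$. For $z\ne w$, write $z\to w$ if, for some $(x,y)\in\supp\hp$, a geodesic from $x$ to $y$ visits $z$ and later $w$. Let $\rho(a,b):=(\log b-2\log a-1)\,b$ for $a,b>0$, and $\rho(a,b):=0$ if $ab=0$. For a non-negative function $B$ of two vertices, set
\[
\Gamma_B(z):=\Big(\sum_{z'\sim z}B(z,z')L(z,z')\Big)^2
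+\sum_{\substack{z',z'':\ z\sim z'\sim z''\\ d(z,z'')=2}}\rho\big(B(z,z'),B(z,z'')\big)\,L(z,z')L(z',z'').
\]

\begin{theorem}\label{key}
Assume \eqref{bounded} and let $t\in(0,1)$.
\begin{enumerate}[label=(\roman*)]
\item For $z\in\hZ$ and $w\ne z$, the limits
\[
A_t(z,w):=\lim_{\gamma\to0}\gamma^{d(z,w)}\frac{P_t^\gamma f^\gamma(w)}{P_t^\gamma f^\gamma(z)},\qquad
B_t(z,w):=\lim_{\gamma\to0}\gamma^{d(z,w)}\frac{P_{1-t}^\gamma g^\gamma(w)}{P_{1-t}^\gamma g^\gamma(z)}
\]
exist and are finite. Moreover $A_t(z,w)>0$ if and only if $w\to z$, and $B_t(z,w)>0$ if and only if $z\to w$.
\item One has
\[
\lim_{\gamma\to0}\varphi_\gamma''(t)=\int\Gamma_{A_t}\,d\hQ_t,\qquad
\lim_{\gamma\to0}\psi_\gamma''(t)=\int\Gamma_{B_t}\,d\hQ_t .
\]
\item One has $\displaystyle\mathcal H''(t)=\int(\Gamma_{A_t}+\Gamma_{B_t})\,d\hQ_t$.
\end{enumerate}
\end{theorem}

\begin{comments}
Theorem 3.5 of \cite{Sam} is (ii) with ``$\liminf\ge$'' in place of ``$\lim=$''. It assumes in addition that the degrees are bounded, that the jump rates are bounded below, and a volume growth condition. There, $A_t$ and $B_t$ are written $\mathbb A_t$ and $\mathbb B_t$ at distance two. The sums defining $\Gamma_{A_t}$ and $\Gamma_{B_t}$ are also given restricted to the vertices $w$ with $w\to z$, respectively $z\to w$; by (i) this changes nothing. Point (iii) takes the place of \cite[Lemma 3.1]{Sam}. Its analogue for $W_{1,+}$-geodesics and the counting measure is in \cite[Section 3.2]{Hil14c}.
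\end{comments}

\begin{proof}
By time reversal, it suffices to prove (i) and (ii) for $B_t$ and $\psi_\gamma$. Dots denote derivatives in $t$.

\medskip
\textbf{Step 1: rescaling, and proof of (i).}
Fix $x\in\supp\nu_0$ and write $|z|:=d(x,z)$. For $\gamma\in[0,1]$ define
\[
M_\gamma(z,z'):=\gamma^{1+|z|-|z'|}L(z,z')\quad\text{if }d(z,z')\le1,
\]
and $M_\gamma(z,z'):=0$ otherwise. The exponent is $0$, $1$ or $2$. So $M_\gamma$ is a polynomial in $\gamma$, and its constant term is the outward part of $L$,
\[
N(z,z'):=M_0(z,z')=L(z,z')\,\1_{|z'|=|z|+1}.
\]
As operators on $\ell^\infty(\X)$, $\|M_\gamma\|\le2S$ and $\|M_\gamma-N\|\le2S\gamma$. Entrywise, $M_\gamma+S\,\mathrm{Id}\ge N\ge0$. Moreover,
\begin{equation}\label{conj}
e^{tM_\gamma}(z,w)=\gamma^{|z|-|w|}P_t^\gamma(z,w)\quad(\gamma>0),\qquad
e^{tN}(z,w)=\1_{z\in[x,w]}\,G_t(z,w).
\end{equation}
The first identity holds because $M_\gamma$ is a diagonal conjugate of $\gamma L$. For the second, a path of outward steps from $z$ to $w$ exists only if $z\in[x,w]$, and in that case these paths are exactly the geodesics from $z$ to $w$.

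For $\gamma,t\in[0,1]$, and with $\hp^\gamma(y|x):=\hp^\gamma(x,y)/\nu_0(x)$, set
\[
p_t^\gamma(z):=e^{tM_\gamma}(x,z),\qquad
v_1^\gamma(y):=\frac{\hp^\gamma(y|x)}{p_1^\gamma(y)},\qquad
v_t^\gamma:=e^{(1-t)M_\gamma}v_1^\gamma .
\]
We omit the superscript when $\gamma=0$. The function $v_1^\gamma$ is supported in the finite set $\supp\nu_1$, and it is bounded uniformly in $\gamma$ because $p_1^\gamma(y)\ge e^{-S}G_1(x,y)$. Since $M_\gamma\to N$ and $\hp^\gamma\to\hp$, \emph{the quantities $p^\gamma_t(z)$, $v^\gamma_t(z)$ and their time derivatives are continuous at $\gamma=0$.}

From \eqref{pigamma} and \eqref{conj} we read off
\begin{equation}\label{vgamma}
v_t^\gamma(z)=\gamma^{|z|}\,\frac{P_{1-t}^\gamma g^\gamma(z)}{P_1^\gamma g^\gamma(x)}\quad(\gamma>0),
\qquad p_t(z)v_t(z)=\Pb(X_t=z\,|\,X_0=x).
\end{equation}
Thus for every $\gamma\in[0,1]$, the product $p_t^\gamma v_t^\gamma$ is a probability measure whose average over $x$ under $\nu_0$ is $\hQ_t^\gamma$. (For $\gamma>0$, use $\nu_0=mf^\gamma P_1^\gamma g^\gamma$ and reversibility.) In particular $\hQ^\gamma_t\to\hQ_t$ pointwise.

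By \eqref{conj}, for $t<1$ the function $v_t$ is positive exactly on $Z_x:=\bigcup_{y:\,\hp(x,y)>0}[x,y]$. Let $z\in Z_x$. By \eqref{vgamma}, the ratio defining $B_t(z,w)$ equals $\gamma^{|z|+d(z,w)-|w|}\,v_t^\gamma(w)/v_t^\gamma(z)$. The exponent is non-negative and vanishes exactly when $z\in[x,w]$. Hence
\begin{equation}\label{B}
B_t(z,w)=\1_{z\in[x,w]}\,\frac{v_t(w)}{v_t(z)}\qquad\text{for \emph{every} $x$ such that }z\in Z_x .
\end{equation}
If this is positive, then $z\in[x,w]$ and $w\in Z_x$, so $z\to w$. Conversely, if $z\to w$ along a geodesic starting at $x$, then \eqref{B} with this $x$ gives $B_t(z,w)>0$. As $\hZ=\bigcup_xZ_x$, this proves (i).

\medskip
\textbf{Step 2: passing to the limit.}
Let $\theta(v):=v\log v$, with $\theta(0)=0$, and
\[
\Psi_x^\gamma(t):=\sum_zp_t^\gamma(z)\,\theta(v_t^\gamma(z)),\qquad
D_x^\gamma(t):=\sum_zp_t^\gamma(z)\,|z|\,v_t^\gamma(z).
\]
By \eqref{vgamma},
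\begin{equation}\label{psi}
\psi_\gamma(t)=\sum_x\nu_0(x)\Big[\Psi_x^\gamma(t)-D_x^\gamma(t)\log\gamma+\log P_1^\gamma g^\gamma(x)\Big].
\end{equation}
We show that $(D_x^\gamma)''=O(\gamma)$ and $(\Psi_x^\gamma)''\to\Psi_x''$. Below, $t$ stays in a compact subinterval of $(0,1)$, and constants do not depend on $t$, $z$ or $\gamma\in[0,1]$.

Let $|L|$ be the matrix with entries $|L(z,z')|$. The functions $p_t^\gamma$, $|\dot p_t^\gamma|$ and $|\ddot p_t^\gamma|$ are dominated by $\bar p:=\sum_{j=0}^2(|L|^je^{|L|})(x,\cdot)$. The row $|L|^k(x,\cdot)$ has mass at most $(2S)^k$ and is supported in $\{|z|\le k\}$, so $\sum_z(1+|z|)\,\bar p(z)<\infty$. Therefore, whenever $F_t,\dot F_t,\ddot F_t$ are $O(1+|z|)$, we may differentiate term by term, and $\dot p_t^\gamma=p_t^\gamma M_\gamma$ gives
\begin{equation}\label{leibniz}
\frac{d^2}{dt^2}\sum_zp_t^\gamma F_t=\sum_z\big(\ddot p_t^\gamma F_t+2\dot p_t^\gamma\dot F_t+p_t^\gamma\ddot F_t\big)
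=\sum_zp_t^\gamma\,\big(M_\gamma^2F_t+2M_\gamma\dot F_t+\ddot F_t\big).
\end{equation}

Take first $F_t(z)=|z|\,v_t^\gamma(z)$. As $\dot v_t^\gamma=-M_\gamma v_t^\gamma$,
\[
(D_x^\gamma)''(t)=\sum_{z,z',z''}p_t^\gamma(z)\,M_\gamma(z,z')M_\gamma(z',z'')\,v_t^\gamma(z'')\,\big(|z''|-2|z'|+|z|\big).
\]
The last factor is at most $2$ in absolute value, and it vanishes when both steps are outward. Every other term carries a positive power of $\gamma$. Hence $(D_x^\gamma)''(t)=O(\gamma)$.

Take next $F_t=\theta(v_t^\gamma)$. Writing $v=v_t^\gamma(z)$, we have, when $v>0$,
\begin{equation}\label{theta}
\dot F_t=(1+\log v)\,\dot v,\qquad\ddot F_t=(1+\log v)\,\ddot v+\dot v^2/v .
\end{equation}
Only small values of $v$ need attention. Put $s=1-t$. Since $M_\gamma+S\,\mathrm{Id}$ has non-negative entries and row sums at most $2S$, we have $e^{sS}v=\sum_kc_ks^k$ with $0\le c_k\le C(2S)^k/k!$. By H\"older's inequality, for $j=0,1,2$,
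\[
\sum_kk^jc_ks^k\le\Big(\sum_kc_ks^k\Big)^{2/3}\Big(\sum_kk^{3j}c_k\Big)^{1/3}=O(v^{2/3}).
\]
So $\dot v$ and $\ddot v$ are $O(v^{2/3})$. As $v$ is bounded, $F_t$, $\dot F_t$ and $\ddot F_t$ are $O(v^{1/3})$, and in particular bounded. As $\gamma\to0$ they converge pointwise to their values at $\gamma=0$: on $Z_x$ by continuity, and outside $Z_x$ because $v^{1/3}\to0$. Dominated convergence in the middle sum of \eqref{leibniz} gives $(\Psi_x^\gamma)''(t)\to\Psi_x''(t)$. By \eqref{psi},
\begin{equation}\label{limpsi}
\lim_{\gamma\to0}\psi_\gamma''(t)=\sum_x\nu_0(x)\,\Psi_x''(t).
\end{equation}

\medskip
\textbf{Step 3: the computation at $\gamma=0$, and proof of (ii).}
The function $v_t$ vanishes outside $Z_x$, and if $N(z,z')>0$ with $z'\in Z_x$, then $z\in Z_x$. So at $\gamma=0$ only vertices of $Z_x$ contribute to \eqref{leibniz}. Inserting \eqref{theta} with $\dot v_t=-Nv_t$ and $\ddot v_t=N^2v_t$ yields
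\[
\Psi_x''(t)=\sum_{z\in Z_x}p_t(z)\bigg[\frac{(Nv_t(z))^2}{v_t(z)}
+\sum_{z',z''\in Z_x}N(z,z')N(z',z'')\,v_t(z'')\Big(\log\frac{v_t(z)\,v_t(z'')}{v_t(z')^2}-1\Big)\bigg].
\]
By \eqref{B}, the geodesics $(z,z',z'')$ with $B_t(z,z'')>0$ are exactly the outward two-step paths in $Z_x$, and the bracket equals $v_t(z)\Gamma_{B_t}(z)$. Thus
\begin{equation}\label{Psi}
\Psi_x''(t)=\E_x\big[\Gamma_{B_t}(X_t)\big].
\end{equation}
Together with \eqref{limpsi}, this proves (ii).

\medskip
\textbf{Step 4: splitting the entropy, and proof of (iii).}
By \eqref{vgamma}, $\Psi_x(t)=\E_x[\log v_t(X_t)]$. For $y\in\supp\nu_1$, time reversal gives in the same way
\[
u_t^\gamma(z):=\gamma^{d(y,z)}\frac{P_t^\gamma f^\gamma(z)}{P_1^\gamma f^\gamma(y)}\ \xrightarrow[\gamma\to0]{}\ u_t(z),
\qquad\Phi_y(t):=\E[\log u_t(X_t)\,|\,X_1=y],
\]
with $\Phi_y''(t)=\E[\Gamma_{A_t}(X_t)\,|\,X_1=y]$. Both $\Psi_x$ and $\Phi_y$ are continuous on $[0,1]$, because $\theta$ is continuous.

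Let $\hp(x,y)>0$. Since $d(x,z)+d(y,z)$ is constant on $[x,y]$, there is a number $c_\gamma(x,y)$ such that
\[
\hQ_t^\gamma(z)/m(z)=c_\gamma(x,y)\,u_t^\gamma(z)\,v_t^\gamma(z)\qquad\text{for all }z\in[x,y],\ t\in[0,1].
\]
Taking $(t,z)=(1,y)$ gives $c_\gamma(x,y)=\nu_1(y)/(m(y)v_1^\gamma(y))$, which has a limit $c_0(x,y)\in(0,\infty)$. So the identity also holds at $\gamma=0$. Evaluating it at $(X_0,X_t,X_1)$ and taking the expectation of its logarithm, we obtain
\begin{equation}\label{split}
\mathcal H(t)=\E[\log c_0(X_0,X_1)]+\sum_y\nu_1(y)\,\Phi_y(t)+\sum_x\nu_0(x)\,\Psi_x(t),\qquad t\in[0,1].
\end{equation}
Differentiating twice gives (iii).
\end{proof}

\subsection{Application to the five graphs}

Fix $t\in(0,1)$. For $z\in\hZ$ and $z'\sim z$, define the backward and forward jump rates, and their totals:
\begin{gather*}
a(z,z'):=A_t(z,z')L(z,z'),\qquad b(z,z'):=B_t(z,z')L(z,z'),\\
\alpha(z):=\sum_{z'\sim z}a(z,z'),\qquad\beta(z):=\sum_{z'\sim z}b(z,z').
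\end{gather*}
The rates vanish unless $z'\in\hZ$. By \eqref{B},
\begin{equation}\label{rate}
v_t(z)\,b(z,z')=N(z,z')\,v_t(z')\qquad\text{for }z\in Z_x .
\end{equation}

The first lemma holds on every graph of Section 1. Hillion observed, for $W_{1,+}$-geodesics, that the last integral in it does not depend on $t$ \cite[Section 3.3]{Hil14c}.

\begin{lemma}\label{rates}
\begin{enumerate}[label=(\roman*)]
\item If $a(z,w)>0$ and $b(z,w')>0$, then $d(w,w')=2$.
\item With $D:=d(X_0,X_1)$, one has
\[
\int\alpha\,d\hQ_t=\int\beta\,d\hQ_t=\E[D],\qquad\int\alpha\beta\,d\hQ_t=\E[D(D-1)].
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(i) As $w\to z$, there is $x$ with $z\in Z_x$ and $d(x,w)=d(x,z)-1$. By \eqref{rate} for this $x$, $d(x,w')=d(x,z)+1$.

(ii) By \eqref{conj}, $e^{sN}v_1(x)=\E_x[s^D]$. Differentiating $k$ times at $s=1$ gives
\[
\sum_zp_t(z)\,N^kv_t(z)=N^ke^Nv_1(x)=\E_x[D(D-1)\cdots(D-k+1)].
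\]
By \eqref{rate}, the left side is $\E_x[\beta(X_t)]$ for $k=1$, and $\E_x\big[\sum_{z'}b(X_t,z')\beta(z')\big]$ for $k=2$. Average over $x$. The case $k=1$ and time reversal give the first claim. For the second, note that $\hQ_t(z)b(z,z')=\hQ_t(z')a(z',z)$ for neighbours $z,z'\in\hZ$: by reversibility, both sides are the limit of $\gamma\,m(z)L(z,z')P_t^\gamma f^\gamma(z)P_{1-t}^\gamma g^\gamma(z')$. Hence
\[
\E[D(D-1)]=\sum_{z\sim z'}\hQ_t(z)\,b(z,z')\,\beta(z')=\sum_{z'}\hQ_t(z')\,\alpha(z')\,\beta(z').\qedhere
\]
\end{proof}

In all five examples, $\X$ is a subset of an abelian group ($\Z^n$ or $\Z/q\Z$), and the two steps of a geodesic can be exchanged:
\begin{quote}
(E)\quad If $(z,z',z'')$ is a geodesic and $z^*:=z+z''-z'$, then $(z,z^*,z'')$ is a geodesic in $\X$ and $L(z,z^*)=L(z',z'')$.
\end{quote}
On the lattice and the circle this is translation invariance. On the hypercube and in the Bernoulli--Laplace model, the two steps change disjoint sets of coordinates. The complete graph has no geodesic of length two. The next lemma is the symmetrization that \cite{Sam} carries out example by example; compare also the structured graphs of \cite{RS}.

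\begin{lemma}\label{exchange}
Under \textup{(E)}, for $z\in\hZ$,
\[
\Gamma_{B_t}(z)\ \ge\sum_{\substack{z'\sim z,\ z^*\sim z\\ z'+z^*-z\notin\X}}b(z,z')\,b(z,z^*)\ \ge\ 0,
\]
where the sum is over ordered pairs. The same holds with $A_t$ and $a$.
\end{lemma}

\begin{proof}
Let $(z,z',z'')$ be a geodesic, and let $B',B^*,B''$ be the values of $B_t(z,\cdot)$ at $z',z^*,z''$. If $B''>0$, then $B',B^*>0$ by \eqref{B}, and the inequality $s(\log s-1)\ge-1$ gives
\[
\tfrac12\big[\rho(B',B'')+\rho(B^*,B'')\big]=B''\Big(\log\frac{B''}{B'B^*}-1\Big)\ge-B'B^* .
\]
If $B''=0$, the left side is zero and the bound still holds. The involution $(z',z'')\mapsto(z^*,z'')$ preserves the weight $L(z,z')L(z',z'')=L(z,z')L(z,z^*)$. Therefore
\[
\Gamma_{B_t}(z)\ge\beta(z)^2-\sum_{(z',z'')}b(z,z')\,b(z,z^*).
\]
The map $(z',z'')\mapsto(z',z^*)$ is injective, and its values are pairs of neighbours of $z$ with $z'+z^*-z\in\X$. Expanding $\beta(z)^2$ concludes the proof.
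\end{proof}

\subsubsection{The lattice and the circle}
\begin{proof}[Proof of Theorem \ref{flat}]
Theorem \ref{key}(iii) and Lemma \ref{exchange} give $\mathcal H''\ge0$ on $(0,1)$, and $\mathcal H$ is continuous on $[0,1]$.
\end{proof}

\subsubsection{The hypercube, the Bernoulli--Laplace model and the complete graph}
\begin{proof}[Proof of Theorem \ref{curved}]
Let $\beta_i(z)$ be the sum of $b(z,z')$ over the neighbours $z'$ with $z'_i\ne z_i$, and define $\alpha_i(z)$ likewise. Let $J\in\J$. If two neighbours $z',z^*$ both differ from $z$ at coordinate $i$, then $z'+z^*-z\notin\{0,1\}^n$. Each step from $z$ changes exactly one coordinate in $J(z)$, so Lemma \ref{exchange} gives
\begin{equation}\label{squares}
\Gamma_{B_t}(z)\ge\sum_{i\in J(z)}\beta_i(z)^2,\qquad\text{while}\qquad\sum_{i\in J(z)}\beta_i(z)=\beta(z).
\end{equation}
The same holds for $A_t$ and $\alpha$.

\medskip
\textbf{Step 1: the first two costs.}
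Two neighbours of $z$ that both differ from $z$ at coordinate $i$ are equal or adjacent. So $\alpha_i\beta_i=0$ by Lemma \ref{rates}(i). Choose $J$ with $|J(z)|=r$. Then \eqref{squares} and the Cauchy--Schwarz inequality give
\[
\mathcal H''(t)\ge\int\sum_{i\in J(z)}\big(\alpha_i(z)+\beta_i(z)\big)^2\,d\hQ_t(z)\ge\frac1r\int(\alpha+\beta)^2\,d\hQ_t .
\]
Now apply Lemma \ref{rates}(ii). By Jensen's inequality, the last integral is at least $(2\E[D])^2=4W^2$. Since $(\alpha+\beta)^2\ge4\alpha\beta$, it is also at least $4\,\E[D(D-1)]$. Neither bound depends on $t$, so both pass to $\Delta_t\mathcal H$.

\medskip
\textbf{Step 2: the weak cost.}
Fix $x\in\supp\nu_0$ and $J\in\J$. Let $z\in[x,y]$, $d=d(x,y)$ and $k=d(x,z)$. One has $L^d(x,y)=d!\prod_{i:x_i\ne y_i}\mu_i(y_i)$ on the hypercube and $L^d(x,y)=(d!)^2$ in the Bernoulli--Laplace model. Hence $Q_t^{x,y}(z)=t^k(1-t)^{d-k}$ on the hypercube and on the complete graph, and $Q_t^{x,y}(z)=\binom dk^{-1}t^k(1-t)^{d-k}$ in the Bernoulli--Laplace model.

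The set $\{i\in J(x)\,|\,z_i\ne x_i\}$ is a $k$-element subset of the $d$-element set $\{i\in J(x)\,|\,y_i\ne x_i\}$. Each such subset comes from $\binom dk$ points $z$ in the Bernoulli--Laplace model, and from one point in the other two. So it always has probability $t^k(1-t)^{d-k}$ under $Q_t^{x,y}$, and each of the $d$ coordinates has changed with probability $t$.

Thus, for $i\in J(x)$, $\chi(z):=\1_{z_i\ne x_i}$ and $\Pi_i:=\Pi^i_\to(x)$, we have
\[
\sum_zp_t(z)v_t(z)\chi(z)=\E_x[\chi(X_t)]=t\,\Pi_i .
\]
An outward step from $z$ only changes coordinates at which $z$ agrees with $x$. By \eqref{rate}, $\beta_j(z)=0$ whenever $z\in Z_x$ and $z_j\ne x_j$. Differentiating the last display in $t$ therefore gives
\[
\Pi_i=\sum_{z,z'}p_t(z)N(z,z')v_t(z')\big(\chi(z')-\chi(z)\big)=\E_x[\beta_i(X_t)].
\]
Given $X_0=x$, the variable $\beta_i(X_t)$ vanishes outside an event of probability $1-t\Pi_i$. By the Cauchy--Schwarz inequality, $\E_x[\beta_i(X_t)^2]\ge\Pi_i^2/(1-t\Pi_i)$.

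The sets $J(z)$ and $J(x)$ differ only at coordinates $j$ with $z_j\ne x_j$. So for $z\in Z_x$ we may replace $J(z)$ by $J(x)$ in \eqref{squares}, and \eqref{Psi} yields
\[
\Psi_x''(t)\ge\sum_{i\in J(x)}\frac{\Pi_i^2}{1-t\Pi_i}=\frac{d^2}{dt^2}\sum_{i\in J(x)}\frac{h(t\Pi_i)}2 .
\]
Hence $\Delta_t\Psi_x\ge\sum_{i\in J(x)}h_t(\Pi^i_\to(x))$ for every $J\in\J$. By time reversal, $\Delta_t\Phi_y\ge\sum_{i\in J(y)}h_{1-t}(\Pi^i_\leftarrow(y))$. Maximize over $J$ for each $x$ and each $y$. Then \eqref{split} gives $\Delta_t\mathcal H\ge\widetilde T_t(\hp)$.

\medskip
\textbf{Step 3: the comparison on the complete graph.}
This last step follows the argument of \cite{Sam}. We may assume $W>0$. Let $U$ and $V$ be the sets of first and of second entries of the pairs $(x,y)\in\supp\hp$ with $x\ne y$. They are disjoint by Lemma \ref{rates}(i), as no two vertices are at distance two. Hence $\1_U(X_0)+\1_V(X_1)\le1+\1_{X_0\ne X_1}$, and $\nu_0(U)+\nu_1(V)\le1+W$. The function $h_t$ is convex because $h''$ is positive and increasing, and $h_t(0)=0$. Jensen's inequality on $U$ and on $V$ gives
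\[
\widetilde T_t(\hp)\ge\nu_0(U)\,h_t\Big(\frac W{\nu_0(U)}\Big)+\nu_1(V)\,h_{1-t}\Big(\frac W{\nu_1(V)}\Big)\ge(1+W)\,k_t\Big(\frac W{1+W}\Big).
\]
In \eqref{kt} we may assume $\lambda,\lambda'\ge\sigma$. The expression in braces is then $\Delta_t\xi$, where $\xi(s):=\frac\lambda2h\big(\frac{s\sigma}\lambda\big)+\frac{\lambda'}2h\big(\frac{(1-s)\sigma}{\lambda'}\big)$, and
\[
\xi''(s)=\frac{\sigma^2}{\lambda-s\sigma}+\frac{\sigma^2}{\lambda'-(1-s)\sigma}\ge\frac{4\sigma^2}{\lambda+\lambda'-\sigma}\ge\frac{4\sigma^2}{1-\sigma}.\qedhere
\]
\end{proof}

\section{Appendix: convergence of the couplings}

The following fact is part of L\'eonard's construction \cite{Leo16}. For finitely supported marginals it has a short proof, which uses only \eqref{conj} and $M_\gamma\to N$. Neither of these involves $\hp$.

\begin{lemma}\label{limit}
As $\gamma\to0$, $\hp^\gamma$ converges to the unique minimizer $\hp$ of
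\[
\mathcal F(\pi):=\sum_{x,y}\pi(x,y)\log\frac{\pi(x,y)}{G_1(x,y)}
\]
among the $W_1$-optimal couplings of $\nu_0$ and $\nu_1$.
\end{lemma}

\begin{proof}
The couplings form a compact convex polytope, on which $\mathcal F$ is continuous and strictly convex. So $\hp$ exists and is unique. By \eqref{pigamma}, on this polytope $\sum\pi\log(\pi/P_1^\gamma)$ differs from $H(\pi|\hp^\gamma)$ by a constant, and is therefore minimal at $\hp^\gamma$. By \eqref{conj}, $P_1^\gamma(x,y)=\gamma^{d(x,y)}(G_1(x,y)+o(1))$. Comparing $\hp^\gamma$ with $\hp$ gives
\[
|\log\gamma|\Big(\iint d(x,y)\,d\hp^\gamma(x,y)-W_1(\nu_0,\nu_1)\Big)+\mathcal F(\hp^\gamma)\le\mathcal F(\hp)+o(1).
\]
The first term is non-negative and $\mathcal F$ is bounded. So every limit point $\pi$ of $\hp^\gamma$ is $W_1$-optimal and satisfies $\mathcal F(\pi)\le\mathcal F(\hp)$, which forces $\pi=\hp$.
\end{proof}

\end{document}
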